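\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\newcommand{\piet}{\pi_1^{\mathrm{et}}}
\newcommand{\pietgeo}{\pi_1^{\mathrm{et},\mathrm{geom}}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}

\title{Universality for \'{E}tale Fundamental Groups of Arithmetic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a regular projective arithmetic surface, with a section over the ring of integers of a number field, whose geometric \'{e}tale fundamental group has every finite group as a subquotient. More precisely, this group surjects onto finite simple groups of Lie type of arbitrarily large rank. The covers come from the $\ell$-torsion of the Jacobians of a family of double covers of a Golod--Shafarevich tower of curves. We show that one finite base change removes all of their ramification at once. We then use Thompson's theorem on quadratic pairs to show that their monodromy is large.
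\end{abstract}
\tableofcontents

\section{Introduction}
Let $K$ be a number field, and let $\mathcal{X}$ be a normal integral scheme, separated and of finite type over $\mathcal{O}_K,$ with a section and with geometrically connected generic fiber. Write $\pietgeo(\mathcal{X})$ for the kernel of $\piet(\mathcal{X}) \rightarrow \piet(\Spec \mathcal{O}_K).$ Lu \cite[Theorem 1.1]{Lu} proved that this group is finite when $\mathcal{X}$ is the N\'{e}ron model of an abelian variety. So in that case, very few covers of the generic fiber remain \'{e}tale at every prime. We ask which finite groups can survive this condition when the generic fiber has nonabelian fundamental group. It turns out that all of them can, on a single projective arithmetic surface.

\begin{thm}\label{thm: main}
Let $\ell \geq 5$ be a prime. There exist a number field $K$ and a regular projective arithmetic surface $\mathcal{C} \rightarrow \Spec \mathcal{O}_K,$ with geometrically connected generic fiber and a section, together with a continuous surjection
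\[\pietgeo(\mathcal{C}) \longrightarrow \prod_{i \geq 1} S_i,\]
where the $S_i$ are finite simple groups of Lie type in characteristic $\ell$ whose ranks tend to infinity.
\end{thm}

\begin{cor}\label{cor: universal}
For this surface, every finite group is a quotient of an open subgroup of $\pietgeo(\mathcal{C}),$ and $\pietgeo(\mathcal{C})$ contains a free profinite group of countably infinite rank. In particular, $\pietgeo(\mathcal{C})$ is not virtually prosolvable, and its order is divisible by every positive integer.
\end{cor}

The difficulty is that every prime divides the order of some $S_i.$ A cover with group $S_i$ could be wildly ramified along the fiber above any of those primes, and infinitely many such covers have to be \'{e}tale over one surface.

Our strategy is to obtain all of these covers from torsion points. We start with an infinite tower of Galois covers $x: X_H \rightarrow \PP_{\Q},$ whose groups $H$ are finite $2$-groups. Let $J_H$ be the Jacobian of the double cover $y^2 = t - x$ of $X_H.$ As $t$ varies, the groups $J_H[\ell]$ form covers of the $t$-line. Their monodromy groups are large and nonsolvable. However, their ramification is governed by \emph{solvable} covers of the $x$-line, whose orders involve only $2$ and $\ell.$ We arrange for the branch points of the tower to fall into very close pairs, both $2$-adically and $\ell$-adically. This lets us cut the solvable covers into pieces drawn from a fixed finite list. It follows that there is one finite extension of $\Q(t)$ over which every $J_H[\ell]$ is unramified at every discrete valuation. This extension is the function field of $\mathcal{C}.$

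Let us describe what was known. Katz and Lang \cite{KL} proved finiteness theorems for abelian covers. Bost and Charles \cite[Corollaries 9.3.4, 9.3.8]{BC} proved finiteness for models of elliptic curves and of modular curves, and asked whether a regular arithmetic surface over $\Z$ with a section can have infinite fundamental group. Chenal \cite{Chenal} and Keller and Pagano \cite{KP} independently showed that it can, by using the Golod--Shafarevich inequality to produce an infinite pro-$2$ quotient. In the other direction, Steklov \cite[Theorem A]{Steklov} extended Lu's theorem by showing that every open subgroup of $\pietgeo(\mathcal{X})$ has finite abelianization. These results leave open the possibility that $\pietgeo(\mathcal{X})$ is always virtually prosolvable, or always involves only finitely many primes. Theorem \ref{thm: main} rules out both.

Our tower $X_H$ is a modification of those in \cite{Chenal, KP}. We take from these papers the idea of using a curve with few bad primes compared to its genus. We take from \cite{Chenal} the $2$-adic pairing of the branch points and the count of the relations which kill the Galois action. Passing from $X_H$ to $J_H[\ell]$ is an instance of Katz's middle convolution \cite{Katz, DR}. The main new step is the simultaneous control of ramification in Theorem \ref{thm: unramified}.

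We note two limitations. Unlike the surfaces of \cite{Chenal, KP}, ours has its section over a field $K \neq \Q,$ and we do not know whether $K = \Q$ is possible. Also, our results do not decide Lu's uniformity conjecture for N\'{e}ron models \cite[Conjecture 1.2]{Lu}.

Section \ref{sec: prelims} collects some lemmas on covers of curves. We construct the tower in Section \ref{sec: tower}, control the ramification of $J_H[\ell]$ in Section \ref{sec: ramification}, and study its monodromy in Section \ref{sec: monodromy}. These are combined in Section \ref{sec: proof}.

\section{Finite \'{E}tale Covers of Curves and Their Models}\label{sec: prelims}
A \textbf{cover} of a smooth curve, algebraic or analytic, is a finite surjective morphism from a smooth curve, and it may be branched. Pullbacks of covers are always normalized. A cover is \textbf{split} if it is a disjoint union of copies of the base. We fix the prime $\ell \geq 5$ throughout.

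\subsection{\'{E}tale Fundamental Groups}
For $\mathcal{X}$ as in the introduction, $\pietgeo(\mathcal{X})$ is the image of $\piet(\mathcal{X}_{\overline{K}})$ in $\piet(\mathcal{X});$ see \cite[Lemma 2.2]{Lu}.

Let $U$ be a smooth geometrically connected curve over a field $F$ of characteristic zero, let $u \in U(F),$ and put $\Delta = \piet(U_{\overline{F}}, u).$ The point $u$ gives a decomposition $\piet(U, u) = \Delta \rtimes G_F,$ and so an action of $G_F$ on $\Delta.$

\begin{lemma}\label{lem: split fiber}
Let $E$ be a finite quotient of $\Delta$ by a $G_F$-stable subgroup. Then $G_F$ acts trivially on $E$ if and only if the corresponding cover of $U_{\overline{F}}$ has a model over $F$ whose fiber over $u$ consists of rational points.
\end{lemma}
\begin{proof}
If the action is trivial, then $\Delta \rightarrow E$ extends to a homomorphism on $\Delta \rtimes G_F$ which kills $G_F,$ and this gives the model. Conversely, the fiber of such a model is a $\Delta \rtimes G_F$-set on which $G_F$ acts trivially and $E$ acts faithfully. Hence $\sigma\delta\sigma^{-1}$ and $\delta$ have the same image in $E,$ for all $\sigma \in G_F$ and $\delta \in \Delta.$
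\end{proof}

\subsection{Covers over Non-Archimedean Fields}
The letter $k$ will always denote a complete, algebraically closed, nontrivially valued non-archimedean field of characteristic zero, with valuation ring $k^\circ.$ If its residue characteristic $p$ is positive, we normalize the valuation by $v(p) = 1.$ A \textbf{Kummer cover} of a disc or annulus with coordinate $\xi$ is one given by $\xi^{1/e}.$ A \textbf{formal fiber} of a model over $k^\circ$ is the set of points specializing to a given closed point. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Every cover of the analytic projective line is algebraic, by rigid GAGA.
\item[(F2)] Consider a connected \'{e}tale Galois cover whose degree is invertible in $k^\circ.$ If the base is an open disc, then the cover is trivial. If the base is an open annulus $\{r < |\xi| < r'\},$ where $0 \leq r < r' \leq \infty,$ then the cover is Kummer \cite[\S 6.3]{Berkovich}.
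\item[(F3)] For a proper scheme over a henselian local ring, restriction to the special fiber is an equivalence on finite \'{e}tale covers \cite[Tag 0A48]{Stacks}.
\item[(F4)] Any finitely many affinoid subdomains of a smooth projective curve are the generic fibers of open subsets of some formal model \cite[\S 4]{BL93}. Every model is dominated by a semistable one \cite[\S 7]{BL85}.
\end{enumerate}

\begin{lemma}\label{lem: extend}
Let $Z' \rightarrow Z$ be a Galois cover of connected smooth projective curves over $k,$ where $Z$ has genus at least $2.$ Suppose that it is split over every formal fiber of some model of $Z,$ or that it is split over each member of a finite affinoid covering of $Z.$ Then it extends to a finite \'{e}tale cover of the stable model of $Z.$
\end{lemma}
\begin{proof}
By (F4), in both cases there is a semistable formal model $\mathcal{Z}$ such that the cover is split over each of its formal fibers. Let $E$ be the Galois group, and let $\mathcal{Z}'$ be the normalization of $\mathcal{Z}$ in $Z',$ given locally by rings of power-bounded functions. It is finite over $\mathcal{Z}$ with reduced special fiber \cite[\S 6.4]{BGR}, and $\mathcal{Z} = \mathcal{Z}'/E.$ Its formal fibers are connected \cite[Satz 6.1]{Bosch}. The preimage of a formal fiber of $\mathcal{Z}$ has $|E|$ connected components, so every closed point of $\mathcal{Z}$ has $|E|$ preimages. Thus $E$ acts freely, and $\mathcal{Z}' \rightarrow \mathcal{Z}$ is finite \'{e}tale.

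The special fiber of the stable model is obtained from that of $\mathcal{Z}$ by contracting trees of projective lines. This does not change the category of finite \'{e}tale covers, so we conclude by (F3).
\end{proof}

In residue characteristics $2$ and $\ell,$ we need a replacement for (F2).

\begin{defn}
A finite group is \textbf{small} if it has a normal elementary abelian $\ell$-subgroup whose quotient is an elementary abelian $2$-group.
\end{defn}

Subgroups, quotients, and finite products of small groups are small.

\begin{lemma}\label{lem: wide annulus}
Suppose that $k$ has residue characteristic $p \in \{2, \ell\},$ and let $j \in \Z.$ Consider an \'{e}tale Galois cover of the annulus $\{j - 9 \leq v(\xi) \leq j + 9\}$ with small Galois group. Its restriction to the circle $\{v(\xi) = j\}$ is a disjoint union of Kummer covers.
\end{lemma}
\begin{proof}
Let $n \in \{2, \ell\}.$ The ring of functions on a closed annulus is a principal ideal domain, so an elementary abelian \'{e}tale $n$-cover is given by taking $n$th roots of units. A unit has the form $c\xi^i(1 + h),$ where $h$ is a Laurent series with no constant term, all of whose terms have absolute value less than $1$ on the annulus. If we shorten the range of $v(\xi)$ by $3$ at each end, then $|h| < |p|^3,$ and so $1 + h$ has an $n$th root by the binomial series. On the smaller annulus, the cover is therefore split by adjoining $\xi^{1/n}.$

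Applying this with $n = 2,$ we see that $\eta = \xi^{1/2}$ splits the elementary abelian $2$-quotient of our cover over $\{j - 6 \leq v(\xi) \leq j + 6\}.$ So the components of the pullback to $\{j/2 - 3 \leq v(\eta) \leq j/2 + 3\}$ are elementary abelian $\ell$-covers. Applying the same argument with $n = \ell,$ we find that $\xi^{1/2\ell}$ splits the original cover over the circle. Each component over the circle is thus a quotient of a Kummer cover, and so is Kummer.
\end{proof}

\section{A Tower of Covers of the Projective Line}\label{sec: tower}
\subsection{Choosing the Branch Points}
Let $m$ be a large integer. For $p \in \{2, \ell\},$ let $p'$ be the other of these two primes, let $m_p$ be the least power of $p$ which is at least $m,$ and put $M_p = p^{41}m_p.$

Choose $A \subset \{1, \ldots, m\}$ such that, for both $p,$ the $2|A|$ integers $a$ and $a + M_{p'}$ (for $a \in A$) are pairwise incongruent modulo $m_p.$ Since $M_{p'} \not\equiv 0 \pmod{m_p},$ the only requirement is that $a' \not\equiv a \pm M_{p'} \pmod{m_p}$ for distinct $a, a' \in A.$ Each choice of $a$ excludes at most four others, so we can take $|A| \geq m/5.$ Put
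\[A_p = A + \{0, M_{p'}\}, \qquad B = A + \{0, M_2\} + \{0, M_\ell\} = A_p + \{0, M_p\}.\]
Then $|B| = 4|A| \leq 4m,$ and $B \subset [1, \beta m],$ where $\beta = 1 + 2^{42} + \ell^{42}$ does not depend on $m.$

Over a field $k$ of residue characteristic $p \in \{2, \ell\},$ we set, for $\alpha \in A_p,$
\[\lambda_\alpha(x) = v\left(\frac{x - \alpha}{m_p}\right), \qquad \Omega_p = \{x \in \PP : \lambda_\alpha(x) \leq 38 \text{ for all } \alpha \in A_p\}.\]
The discs $\{\lambda_\alpha \geq 0\}$ are pairwise disjoint. Each contains exactly two points of $B,$ namely $\alpha$ and $\alpha + M_p,$ and both have $\lambda_\alpha \geq 41.$ The set $\Omega_p$ is a connected affinoid containing $\infty.$

\begin{defn}
A Galois cover of $\PP_k$ is \textbf{$p$-admissible} if it is split over $\Omega_p,$ and its connected components over each disc $\{\lambda_\alpha \geq 0\}$ have degree at most $2.$
\end{defn}

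Let $\Pi$ be the maximal pro-$2$ quotient of $\piet(\PP_{\overline{\Q}} - B, 0).$ This is a free pro-$2$ group of rank $|B| - 1.$ We fix an embedding $\overline{\Q} \rightarrow \mathbb{C}_p$ for every prime $p.$ The next lemma is a standard patching construction, as in \cite{Harbater}.

\begin{lemma}\label{lem: patching}
Let $p \in \{2, \ell\}.$ There is a closed normal subgroup $R_p \subset \Pi,$ normally generated by fewer than $|B|$ elements, such that every finite quotient of $\Pi/R_p$ defines a $p$-admissible cover over $\mathbb{C}_p.$ The double covers $y^2 = (x - \alpha)(x - \alpha - M_p),$ for $\alpha \in A_p,$ are among these.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the pro-$2$ group with generators $\iota_\alpha$ (for $\alpha \in A_p$) and relations $\iota_\alpha^2 = 1.$ Let $\widetilde{D}_\alpha$ be the double cover $y^2 = (x - \alpha)(x - \alpha - M_p)$ of the disc $\{\lambda_\alpha \geq 0\}.$ This disc meets $\Omega_p$ in the annulus $\{0 \leq \lambda_\alpha \leq 38\}.$ There we have $|M_p/(x - \alpha)| \leq |p|^3,$ so the binomial series for $\sqrt{1 - M_p/(x - \alpha)}$ splits $\widetilde{D}_\alpha.$

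Let $H$ be a finite quotient of $\Lambda$ in which all the $\iota_\alpha$ are nontrivial. Using these splittings, glue $H \times \Omega_p$ to the induced covers $H \times^{\langle \iota_\alpha \rangle} \widetilde{D}_\alpha.$ By (F1), we obtain a $p$-admissible algebraic $H$-cover of $\PP$ branched over $B.$ It is connected, because the $\iota_\alpha$ generate $H.$ These covers are compatible as $H$ varies, so they define a surjection $\Pi \rightarrow \Lambda.$ Let $R_p$ be its kernel. The character of $\Lambda$ which is nontrivial only on the generator $\iota_\alpha$ gives the stated double cover.

Finally, $\Pi$ has a basis consisting of lifts of the $\iota_\alpha$ together with some elements of $R_p.$ The squares of the former, together with the latter, normally generate $R_p.$
\end{proof}

\subsection{Constructing the Tower}
For a finite quotient $H$ of $\Pi,$ let $x: X_H \rightarrow \PP$ be the corresponding cover of projective curves.

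\begin{prop}\label{prop: tower}
If $m$ is large enough, then $\Pi$ has an infinite quotient $G$ such that every finite quotient $H$ of $G$ has the following properties.
\begin{enumerate}
\item[(a)] The cover $X_H \rightarrow \PP$ is defined and Galois over $\Q,$ and its fiber over $0$ consists of rational points.
\item[(b)] Over any $k$ of residue characteristic $p \in \{2, \ell\},$ it is $p$-admissible. In particular, its ramification indices are at most $2.$
\item[(c)] Over any $k$ of residue characteristic other than $2,$ its connected components over any annulus $\{r < |x - a| < r'\}$ disjoint from $B$ have degree at most $2.$
\end{enumerate}
\end{prop}
\begin{proof}
Let $s$ be the number of primes up to $\beta m.$ We define $G$ by imposing three sets of relations on $\Pi.$

We begin with (a). The group $G_\Q$ acts trivially on the Frattini quotient of $\Pi,$ since the double covers branched in $B$ are determined by their branch points. So it acts on $\Pi$ through a pro-$2$ group. The points of $B \cup \{0\}$ are distinct modulo every prime greater than $\beta m,$ so the action is unramified at those primes, by specialization \cite[Expos\'{e} XIII]{SGA1}. Counting quadratic fields, we see that the image of $G_\Q$ is topologically generated by $s + 1$ elements $\sigma_i.$ We impose the relations $\sigma_i(g_j)g_j^{-1},$ where $g_j$ runs through a basis of $\Pi.$ The quotient map $q: \Pi \rightarrow G$ then satisfies $q \circ \sigma_i = q$ for each $i,$ and hence $q \circ \sigma = q$ for all $\sigma \in G_\Q.$ This gives (a), as in Lemma \ref{lem: split fiber}. In particular, the choices of embeddings of $\overline{\Q}$ will not matter in (b) and (c).

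For (b), we impose the normal generators of $R_2$ and $R_\ell.$

For (c), consider $\mathfrak{s} = B \cap \{|x - a| \leq r\}.$ If $\mathfrak{s}$ is empty or equal to $B,$ then the annulus lies in an open disc of $\PP$ which is disjoint from $B,$ and (F2) applies. Otherwise, we may assume that $a \in \mathfrak{s},$ and the annulus lies in
\[\mathcal{A}_{\mathfrak{s}} = \Big\{\max_{b \in \mathfrak{s}}|b - a| < |x - a| < \min_{b \in B - \mathfrak{s}}|b - a|\Big\}.\]
If $|\mathfrak{s}| = 1,$ this is a punctured disc, and (c) follows from (F2) and the bound on ramification indices. If $1 < |\mathfrak{s}| < |B|,$ then the residue characteristic is an odd prime $p \leq \beta m,$ and $\mathcal{A}_{\mathfrak{s}}$ is defined over $\Q_p.$ By (F2), the monodromy of $\mathcal{A}_{\mathfrak{s}}$ over $\mathbb{C}_p$ is a procyclic subgroup of $\Pi,$ well defined up to conjugacy. We impose the square of a generator as a relation. For a given $p,$ any two of the sets $\mathfrak{s}$ are nested or disjoint, so fewer than $|B|$ of them have more than one element.

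In total we have used at most $|B|(2s + 3)$ relations. By Chebyshev's estimate,
\[\dim \mathrm{H}^2(G, \mathbb{F}_2) \leq 4m(2s + 3) = O(m^2/\log m).\]
On the other hand, for $a \in A,$ consider the character of $\Pi$ given by
\[y^2 = (x - a)(x - a - M_2)(x - a - M_\ell)(x - a - M_2 - M_\ell).\]
For each $p \in \{2, \ell\},$ it is the product of two of the characters in Lemma \ref{lem: patching}, so it kills $R_p.$ All of the other relations lie in the Frattini subgroup of $\Pi.$ These characters therefore factor through $G,$ and they are independent because their branch loci are disjoint. Hence $\dim \mathrm{H}^1(G, \mathbb{F}_2) \geq m/5.$

The Golod--Shafarevich inequality \cite[\S 3.9]{NSW} says that a nontrivial finite $2$-group satisfies $\dim \mathrm{H}^2 > (\dim \mathrm{H}^1)^2/4.$ So $G$ is infinite for large $m.$
\end{proof}

We fix such $m$ and $G$ for the rest of the paper. From now on, $H$ denotes a finite quotient of $G.$

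\begin{lemma}\label{lem: large irreducibles}
The groups $H$ have irreducible representations over $\Fl$ of arbitrarily large dimension.
\end{lemma}
\begin{proof}
Suppose that all of these have dimension at most $d.$ Since $G$ is finitely generated, it has an open normal subgroup $G_0$ contained in every open subgroup of index at most $d.$ An irreducible representation of a finite $2$-group is induced from a character, so $G_0$ acts diagonally in each one. Since $\ell \neq 2,$ these representations separate the elements of $G.$ Hence $G_0$ is abelian.

After shrinking $G_0,$ we may assume that it meets the inertia groups at $B$ trivially. It is then a quotient of the $2$-adic Tate module of the Jacobian of $X_{G/G_0},$ and $G_\Q$ acts trivially on it. By Weil's theorem, Frobenius at an odd prime of good reduction does not have $1$ as an eigenvalue on this module. So $G_0$ is finite, which is a contradiction.
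\end{proof}

\section{Ramification of Torsion Points}\label{sec: ramification}
Let $F = \Q(t).$ Let $Y_H/F$ be the smooth projective curve given by the double cover
\[y^2 = t - x\]
of $X_H,$ and let $J_H$ be its Jacobian. Our goal in this section is the following.

\begin{thm}\label{thm: unramified}
There is a finite extension $F'/F$ such that, for every $H,$ the $G_{F'}$-module $J_H[\ell]$ is unramified at every discrete valuation of $F'.$
\end{thm}

Put $D = B \cup \{t, \infty\}$ and $\Delta = \piet(\PP_{\overline{F}} - D, 0).$ Let $\widetilde{Y}_H$ be the maximal abelian \'{e}tale cover of $Y_{H, \overline{F}}$ of exponent dividing $\ell.$ It is Galois over $\PP$ and branched only in $D.$ Its group $E_H$ fits into an exact sequence
\begin{equation}\label{eq: extension}
1 \rightarrow J_H[\ell] \rightarrow E_H \rightarrow H \times \Z/2 \rightarrow 1.
\end{equation}

Since $\Delta$ is finitely generated, it has a largest small quotient. Let $Z_0 \rightarrow \PP_{\overline{F}}$ be the corresponding cover, which does not depend on $H.$ Its function field contains $(x - z)^{1/2\ell}$ for every $z \in D - \{\infty\}.$ In particular, it dominates a Fermat curve of degree $2\ell,$ so its genus is at least $2.$ Let $Z_H$ be the compositum of $Z_0$ and $\widetilde{Y}_H.$

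\subsection{Extending the Covers to the Stable Model}
\begin{prop}\label{prop: local}
For every $H$ and every embedding $\overline{F} \rightarrow k,$ the cover $Z_{H, k} \rightarrow Z_{0, k}$ extends to a finite \'{e}tale cover of the stable model of $Z_{0, k}.$
\end{prop}
\begin{proof}
We work over $k,$ and check one of the two hypotheses of Lemma \ref{lem: extend}. Let $p \geq 0$ be the residue characteristic.

First, suppose that $p \notin \{2, \ell\}.$ Let $\mathcal{P}$ be the stable model of the marked curve $(\PP, D).$ There are two kinds of formal fibers of $\mathcal{P}.$ Those of the first kind are open discs disjoint from $D,$ and $\widetilde{Y}_H$ is split over these by (F2).

A formal fiber of the second kind becomes, after removing its point of $D$ if it has one, an annulus $\{r < |x - z| < r'\}$ disjoint from $D,$ with $z \in D - \{\infty\}.$ By (F2), each component of $\widetilde{Y}_H$ over it is a Kummer cover $(x - z)^{1/e},$ whose group is a cyclic subgroup of $E_H.$ By Proposition \ref{prop: tower}(c), the image of this subgroup in $H \times \Z/2$ has order at most $2.$ So $e$ divides $2\ell,$ by \eqref{eq: extension}. It follows that the pullback of $\widetilde{Y}_H$ to $Z_0$ is split over the preimage of this annulus. The splitting extends across the removed points, because the pullback is normal.

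Hence $Z_H \rightarrow Z_0$ is split over every formal fiber of any model of $Z_0$ which maps to $\mathcal{P}.$ This finishes the first case.

Now suppose that $p \in \{2, \ell\}.$ For each $\alpha \in A_p,$ the two annuli $\{1 \leq \lambda_\alpha \leq 19\}$ and $\{20 \leq \lambda_\alpha \leq 38\}$ are disjoint, lie in $\Omega_p,$ and avoid $B \cup \{\infty\}.$ At least one of them also avoids $t.$ Choose such an annulus, and let $\{\lambda_\alpha = j_\alpha\}$ be its middle circle, so that $j_\alpha \in \{10, 29\}.$ These circles cut $\PP$ into the affinoids
\[P_\alpha = \{\lambda_\alpha \geq j_\alpha\} \quad (\alpha \in A_p), \qquad P_\infty = \{\lambda_\alpha \leq j_\alpha \text{ for all } \alpha \in A_p\} \subset \Omega_p.\]
Consider a component of $\widetilde{Y}_H$ over one of these affinoids, or over one of the chosen annuli. Its Galois group is a subgroup of $E_H$ whose image in $H$ has order at most $2,$ by Proposition \ref{prop: tower}(b). By \eqref{eq: extension}, this group is small. In particular, Lemma \ref{lem: wide annulus} shows that $\widetilde{Y}_H$ is a disjoint union of Kummer covers over each of the circles, for the coordinate $x - \alpha.$

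Let $P$ be one of the affinoids, and let $P' \rightarrow P$ be a component of $\widetilde{Y}_H$ over it, with Galois group $E.$ We can recover $\PP$ from $P$ by attaching a closed disc along each of its boundary circles. These discs are centered at the points $\alpha \in A_p$ if $P = P_\infty,$ and at $\infty$ otherwise. Over each circle, $P'$ is the $E$-cover induced from a Kummer cover. The same formula defines an $E$-cover of the attached disc, branched only at its center. Gluing these to $P'$ and applying (F1), we obtain a connected algebraic Galois cover of $\PP$ which restricts to $P'$ over $P.$

This new cover is branched only in $D,$ and its group $E$ is small. It is therefore a quotient of $Z_0,$ since $\Delta$ is unchanged by passing from $\overline{F}$ to $k.$ So the pullback of $P'$ to $Z_0$ is split. This holds for all $P$ and $P',$ and hence $Z_H \rightarrow Z_0$ is split over the preimage of each $P.$ These preimages form a finite affinoid covering of $Z_0,$ as required.
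\end{proof}

\subsection{Proof of Theorem \ref{thm: unramified}}
The subgroup of $\Delta$ defining $Z_0$ is characteristic, so $Z_0 \rightarrow \PP$ has a model over $F.$ Choose a finite extension $F'$ of $F(\sqrt{t})$ such that
\begin{enumerate}
\item[(i)] the fiber of $Z_0$ over $0$ consists of $F'$-rational points, and
\item[(ii)] $Z_0$ has stable reduction at every discrete valuation of $F'.$
\end{enumerate}
To see that (ii) can be arranged, recall that the stack $\overline{\mathcal{M}}_g$ is proper over $\Z$ \cite{DM}, and that it admits a finite surjection from a scheme $M$ \cite[Th\'{e}or\`{e}me 16.6]{LMB}. After a finite extension, $Z_0$ comes from an $F'$-point of $M.$ As $M$ is proper over $\Z,$ this point extends over every valuation ring of $F'.$

Let $R$ be a discrete valuation ring with fraction field $F',$ and let $\mathcal{Z}_0/R$ be the stable model. Extend the valuation to $\overline{F},$ and let $k$ be the completion. Let $R^{\mathrm{sh}} \subset \overline{F}$ be the strict henselization of $R,$ and let $L$ be its fraction field, so that $G_L$ is the inertia group.

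By Proposition \ref{prop: local}, $Z_{H, k}$ extends to a finite \'{e}tale cover of $\mathcal{Z}_0 \otimes k^\circ.$ The residue field of $k$ is purely inseparable over that of $R^{\mathrm{sh}}.$ So by (F3), this cover descends to a finite \'{e}tale cover of $\mathcal{Z}_0 \otimes R^{\mathrm{sh}}.$ Each of the points in (i) extends to a section of $\mathcal{Z}_0,$ and the descended cover is split over that section, because $R^{\mathrm{sh}}$ is strictly henselian.

We have thus found a model of $Z_H \rightarrow \PP$ over $L$ whose fiber over $0$ consists of rational points. By Lemma \ref{lem: split fiber}, $G_L$ acts trivially on $\Gal(Z_H/\PP).$ It therefore acts trivially on the quotient $E_H,$ and on its subgroup $J_H[\ell].$ Finally, this action on $J_H[\ell]$ is the usual one, because the points of $Y_H$ over $0$ are rational over $F(\sqrt{t}),$ by Proposition \ref{prop: tower}(a). \qed

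\section{Monodromy of Torsion Points}\label{sec: monodromy}
The curves $Y_H$ form a smooth proper family over $\mathbb{A}^1 - B,$ with parameter $t.$ Let $\Gamma_H$ be the image of $\Gal(\overline{F}/\overline{\Q}(t))$ in $\GL(J_H[\ell]).$ Equivalently, $\Gamma_H$ is the monodromy group of this family over $\mathbb{C} - B,$ acting on the first homology of a fiber with $\mathbb{F}_\ell$ coefficients. By the rank of a group of Lie type, we mean the rank of the underlying algebraic group.

\begin{prop}\label{prop: monodromy}
The groups $\Gamma_H$ have simple quotients of Lie type in characteristic $\ell$ of arbitrarily large rank.
\end{prop}

We first produce large irreducible representations of $\Gamma_H,$ and then identify their images.

\subsection{Vanishing Cycles}
Take $t_0 = \sqrt{-1}$ as a base point. For $b \in B,$ let $\gamma_b$ be the segment from $t_0$ to $b.$ These segments meet only at $t_0,$ and the simple loops around the points $b$ which follow them generate $\pi_1(\mathbb{C} - B, t_0).$ Let $T_b \in \Gamma_H$ be the image of the loop around $b,$ and let $a_b$ be the permutation that it induces on $\Phi = x^{-1}(t_0) \subset X_H(\mathbb{C}).$ Then $a_b^2 = 1.$ The $a_b$ generate a simply transitive group of permutations of $\Phi,$ which we identify with $H.$

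\begin{lemma}\label{lem: picard lefschetz}
There are signs $\epsilon_{bb'} = \pm 1,$ for $b \neq b',$ with the following property. Given an irreducible representation $V$ of $H$ over $\Fl,$ put $V_b = (1 - a_b)V$ and $W = \bigoplus_{b \in B} V_b.$ Define $N_b: W \rightarrow V_b \subset W$ by
\[N_b|_{V_b} = 0, \qquad N_b|_{V_{b'}} = \epsilon_{bb'}(1 - a_b) \quad (b' \neq b),\]
and put $W^0 = \bigcap_b \ker N_b.$ Then $T_b \mapsto 1 + N_b$ defines a representation of $\Gamma_H$ on $\overline{W} = W/W^0.$
\end{lemma}
\begin{proof}
The construction makes sense for any representation $V,$ and it commutes with direct sums. Every irreducible representation is a summand of the regular one. So it suffices to treat $V = \Fl[\Phi],$ which we equip with the bilinear form $(\ ,\ )$ making $\Phi$ orthonormal.

Let $Y$ be the fiber $y^2 = t_0 - x,$ and choose a branch of $\sqrt{t_0 - x}$ along each $\gamma_b.$ For $P \in \Phi,$ the lift of $\gamma_b$ to $X_H$ which starts at $P$ has two further lifts to $Y.$ Let $c_b(P)$ be the one on the chosen branch minus the other, and extend $c_b$ linearly to $V.$ The lifts of $\gamma_b$ starting at $P$ and at $a_bP$ have the same endpoint. So $c_b$ takes $V_b$ to cycles, and we obtain a map $c: W \rightarrow \mathrm{H}_1(Y, \Fl).$

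As $t$ moves along $\gamma_b$ to $b,$ the curve acquires a node at each ramification point of $X_H$ over $b.$ Indeed, if $x = b + \zeta^2$ there, then the local equation is $y^2 + \zeta^2 = t - b.$ The vanishing cycles are the disjoint simple closed curves $\delta_{b, P} = c_b(P - a_bP),$ one for each orbit $\{P, a_bP\}$ of size two. So the Picard--Lefschetz formula, with the appropriate sign convention for the intersection pairing, reads
\[T_b - 1 = c_b \circ n_b, \qquad \text{where} \quad n_b(\eta) = \sum_{\{P, a_bP\}} (\eta \cdot \delta_{b, P})(P - a_bP) \in V_b.\]

For $b \neq b',$ the chains $c_b(P)$ and $c_{b'}(P')$ are disjoint unless $P = P',$ in which case they meet only at the point over $P.$ There $y$ is a local coordinate, and the two chains are distinct oriented lines through $y = 0,$ whose directions depend only on $b$ and $b'.$ Hence there is a sign $\epsilon_{bb'}$ such that
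\[c_{b'}(w') \cdot c_b(w) = \epsilon_{bb'}(w', w) \qquad (w \in V_b,\ w' \in V_{b'}).\]
For $b = b',$ this intersection number is zero. Since
\[\sum_{\{P, a_bP\}}(w', P - a_bP)(P - a_bP) = (1 - a_b)w',\]
we conclude that $n_b \circ c = N_b.$ This shows that $c \circ (1 + N_b) = T_b \circ c$ and that $\ker c \subset W^0.$ So $\overline{W}$ is a quotient of the $\Gamma_H$-submodule $c(W)$ of $\mathrm{H}_1(Y, \Fl).$
\end{proof}

Note that $N_b^2 = 0.$ The next lemma is a case of the fact that middle convolution preserves irreducibility \cite{Katz, DR}. We include the short proof.

\begin{lemma}\label{lem: irreducible}
If $V$ is irreducible and $\dim V > 1,$ then $\overline{W}$ is irreducible and $\dim \overline{W} \geq (\dim V)/|B|.$
\end{lemma}
\begin{proof}
First, $W \neq W^0.$ Otherwise, choose $b$ with $V_b \neq 0.$ On $V_b,$ the element $a_b$ acts as $-1,$ and all the other $a_{b'}$ act as $1.$ So $V$ has a one-dimensional subrepresentation, which is impossible.

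Let $W' \subset W$ be stable under all the $N_b$ and not contained in $W^0.$ Put $V_b' = N_bW',$ which lies in both $V_b$ and $W'.$ For $b' \neq b,$ we have $(1 - a_b)V_{b'}' = N_bV_{b'}' \subset V_b',$ and $1 - a_b$ acts on $V_b'$ as $2.$ Therefore the sum $V'$ of the $V_b'$ inside $V$ satisfies $(1 - a_b)V' \subset V_b'$ for all $b.$ It is a nonzero subrepresentation, so $V' = V.$ It follows that $V_b' = V_b$ for all $b,$ and so $W' = W.$ This proves irreducibility.

Taking $W' = W,$ we also see that $N_b$ maps $\overline{W}$ onto $V_b,$ and that the $V_b$ span $V.$ This gives the bound.
\end{proof}

\subsection{Groups Generated by Quadratic Elements}
We call a linear operator $g$ \textbf{quadratic} if $(g - 1)^2 = 0.$ We use the following theorem of Thompson \cite{Thompson}; for proofs, see \cite{Timmesfeld, Chermak1, Chermak2}. Gajda and Hindry \cite{GH} have also applied the theory of quadratic pairs to the torsion of abelian varieties.

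\begin{thm}[Thompson]\label{citedthm: thompson}
Let $\ell \geq 5.$ Let $Q$ be a nontrivial finite group with a faithful irreducible representation over $\mathbb{F}_\ell,$ and suppose that $Q$ is generated by elements which are quadratic in this representation. Then $Q$ is a central product of quasisimple groups $Q_1, \ldots, Q_n,$ where each $Q_i/Z(Q_i)$ is a simple group of Lie type in characteristic $\ell.$
\end{thm}

The possible representations are classified in \cite{PS}, but we only need a weak bound.

\begin{lemma}\label{lem: rank}
Given $r$ and $\rho,$ there is a constant $d$ with the following property. Let $Q$ be a finite irreducible subgroup of $\GL(\overline{W}),$ where $\overline{W}$ is an $\Fl$-vector space of dimension greater than $d.$ If $Q$ is generated by $r$ quadratic elements, then it has a simple quotient of Lie type in characteristic $\ell$ of rank greater than $\rho.$
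\end{lemma}
\begin{proof}
An irreducible $\mathbb{F}_\ell[Q]$-submodule of $\overline{W}$ spans $\overline{W}$ over $\Fl,$ so it is faithful, and Theorem \ref{citedthm: thompson} applies. Write $Q = Q_1 \cdots Q_n.$ Then $\overline{W} = W_1 \otimes \cdots \otimes W_n,$ where $W_i$ is a faithful irreducible representation of $Q_i.$ Each $Q_i/Z(Q_i)$ is a quotient of $Q.$ Suppose that they all have rank at most $\rho;$ we will bound $\dim \overline{W}.$

We use the following observation twice: if $u_1, u_2$ are nontrivial unipotent operators, then $u_1 \otimes u_2$ is not quadratic. Indeed, on a tensor product of two Jordan blocks of size two, we have $(u_1 \otimes u_2 - 1)^2 = 2(u_1 - 1) \otimes (u_2 - 1) \neq 0.$

Each generator is a product $g_1 \cdots g_n$ with $g_i \in Q_i.$ Replacing each $g_i$ by its $\ell$-part, we may assume that the $g_i$ are unipotent. By the observation, at most one of them is nontrivial. So each generator lies in a single $Q_i.$ Since the generators cannot all die in $Q_i/Z(Q_i),$ each $Q_i$ contains a nontrivial one, and $n \leq r.$

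The center of $Q_i$ consists of scalars, so its order is prime to $\ell.$ Hence $Q_i$ is a quotient of the corresponding finite group of simply connected type. By Steinberg's theorem \cite{Steinberg}, $W_i$ is a tensor product of Frobenius twists of irreducible modules with $\ell$-restricted highest weights. A nontrivial unipotent element acts nontrivially on every nontrivial factor. By the observation, there is therefore only one such factor. There are finitely many root systems of rank at most $\rho,$ and each has finitely many $\ell$-restricted weights. So $\dim W_i$ is bounded in terms of $\rho$ and $\ell,$ and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: monodromy}]
By Lemmas \ref{lem: large irreducibles}, \ref{lem: picard lefschetz} and \ref{lem: irreducible}, the groups $\Gamma_H$ have irreducible representations $\overline{W}$ of arbitrarily large dimension. The image of each is generated by the $|B|$ quadratic elements $1 + N_b,$ and $|B|$ does not depend on $H.$ Now apply Lemma \ref{lem: rank}.
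\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}
Let $F'$ be as in Theorem \ref{thm: unramified}. It is the function field of a smooth projective geometrically connected curve $C$ over a number field $K.$ The conclusion of that theorem passes to finite extensions of $F',$ so we may enlarge $K$ until $C$ has a rational point. Let $\mathcal{C}$ be a regular projective model of $C$ over $\mathcal{O}_K$ \cite[Proposition 10.1.8]{Liu}. The rational point extends to a section.

For each $H,$ the normalization of $\mathcal{C}$ in $F'(J_H[\ell])$ is unramified over every point of codimension one, by Theorem \ref{thm: unramified}. By purity of the branch locus \cite[Tag 0BMB]{Stacks}, it is finite \'{e}tale over $\mathcal{C}.$ So the Galois action factors through a homomorphism
\[\piet(\mathcal{C}) \longrightarrow \prod_H \GL(J_H[\ell]).\]
Let $d$ be the degree of $t: C \rightarrow \PP_K.$ Since $\pietgeo(\mathcal{C})$ is the image of $\piet(C_{\overline{K}}),$ its image in $\GL(J_H[\ell])$ is a subgroup of $\Gamma_H$ of index at most $d.$

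By Proposition \ref{prop: monodromy}, we can choose pairwise non-isomorphic simple groups $S_1, S_2, \ldots$ of Lie type in characteristic $\ell,$ each a quotient of some $\Gamma_H,$ whose ranks tend to infinity and whose orders exceed $d!.$ A simple group of order greater than $d!$ has no proper subgroup of index at most $d.$ Therefore $\pietgeo(\mathcal{C})$ surjects onto each $S_i.$ As these are pairwise non-isomorphic simple groups, it surjects onto every finite product of them, and by compactness onto the full product. This proves Theorem \ref{thm: main}.

\begin{proof}[Proof of Corollary \ref{cor: universal}]
A simple group of Lie type of rank $\rho \geq 9$ is classical. It therefore contains a central quotient of some $\mathrm{SL}_n(\mathbb{F}_q)$ with $n \geq \rho/2,$ and so contains the alternating group $A_n,$ by way of permutation matrices. Hence any given finite group embeds in $S_i$ for all large $i.$ Its preimage in $\pietgeo(\mathcal{C})$ is an open subgroup which surjects onto it.

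The free profinite group of countably infinite rank is a closed subgroup of a countable product of finite groups, so it embeds in $\prod_i S_i.$ Since it is projective, this embedding lifts to an embedding into $\pietgeo(\mathcal{C}).$
\end{proof}

\begin{rmk}
The proof applies to every finite extension of $F'.$ So Theorem \ref{thm: main} and Corollary \ref{cor: universal} hold for every regular projective model of every curve, over a number field containing $K,$ which has a rational point and a nonconstant map to $C.$ In particular, every curve over $\overline{\Q}$ has a finite branched cover for which they hold.
\end{rmk}

\end{document}
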